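\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Site}{\mathcal{S}}
\newcommand{\Psh}{\mathrm{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Cos}{\mathbf{Cos}_\kappa}
\newcommand{\Comp}{\mathbf{Comp}_\kappa}
\newcommand{\Cat}{\mathrm{Cat}_{(\infty,2)}}
\newcommand{\Catk}{\mathrm{Cat}^{\kappa}_{(\infty,2)}}
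\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\co}{\colon}

\begin{document}

\title[]{Presentations of complete $(\infty,2)$-categories \\ by $\infty$-cosmoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\infty$-cosmoi of Riehl and Verity present exactly the $(\infty,2)$-categories with limits. More precisely, inverting the biequivalences in the category of $\infty$-cosmoi and cosmological functors gives the $\infty$-category of complete $(\infty,2)$-categories and continuous functors. This is done by strictifying a whole diagram of $(\infty,2)$-categories at once, using presheaves on sites indexed by coslice categories and a fibrant replacement that preserves limits. We then prove the corresponding result for cartesian closed $\infty$-cosmoi.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent{\bf Context and motivation.}
An $\infty$-cosmos is a category enriched in quasi-categories, equipped with a class of isofibrations and with certain strict limits. Riehl and Verity have developed a large part of the theory of $\infty$-categories from these axioms, and have shown that the resulting notions are preserved and reflected by cosmological biequivalences~\cite{RV}. Every $\infty$-cosmos has an underlying $(\infty,2)$-category, which is complete.

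Since the limits in an $\infty$-cosmos are strict, and cosmological functors preserve them up to isomorphism, three questions arise about the scope of this theory. The first is whether every complete $(\infty,2)$-category underlies an $\infty$-cosmos. The second is whether two $\infty$-cosmoi with equivalent underlying $(\infty,2)$-categories are connected by cosmological biequivalences, so that the invariance results of~\cite{RV} apply to them. The third is whether every continuous functor, and more generally every homotopy coherent diagram of continuous functors, comes from cosmological functors. Many examples are obtained in~\cite{RV} from enriched model categories and from constructions on other $\infty$-cosmoi, but to our knowledge these questions have not been settled in general.

The closest earlier results concern lower dimensions. Power proved that a bicategory with finite bilimits is biequivalent to a $2$-category with finite flexible limits~\cite{Power}. Szumi{\l}o proved that the homotopy theory of cofibration categories is that of cocomplete quasi-categories~\cite{Szumilo}, and Kapulkin and Szumi{\l}o proved a version for tribes~\cite{KS}. A single $\infty$-category with finite limits can be strictified by taking the injectively fibrant presheaves that are weakly equivalent to representables. This idea goes back to Cisinski, and has been developed by Cherradi in his work on internal languages~\cite{Cherradi1,Cherradi2}.

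Our aim is to answer all three questions affirmatively. We use the same kind of presheaves, and have to overcome two obstacles. One is that the construction is not functorial: left Kan extension need not preserve limits or injective fibrations, while right Kan extension need not preserve representables. The other is that representables need not be injectively fibrant, so that the Yoneda embedding does not compare an $\infty$-cosmos with its own strictification.

\smallskip

\noindent{\bf Main results.}
As in~\cite{Szumilo}, we handle size by fixing a regular cardinal $\kappa$, here uncountable, and considering small categories with $\kappa$-small limits. We call the resulting $\infty$-cosmoi \emph{$\kappa$-cosmoi}. The usual large $\infty$-cosmoi are included by taking $\kappa$ inaccessible. Our main result is the following (Theorem~\ref{thm:main}).

\begin{theorem*}
The localisation of the category of $\kappa$-cosmoi and cosmological functors at the biequivalences is the $\infty$-category of $\kappa$-complete $(\infty,2)$-categories and $\kappa$-continuous functors. Moreover, every diagram in the latter, indexed by a small category, is presented by a strict diagram of $\kappa$-cosmoi, uniquely up to a contractible space of choices.
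\end{theorem*}

In particular, two $\kappa$-cosmoi presenting the same $(\infty,2)$-category are connected by a zigzag of four cosmological biequivalences (Corollary~\ref{cor:zigzag}). The theorem has a counterpart for cartesian closed $\kappa$-cosmoi (Theorem~\ref{thm:cc}). Our construction controls functor spaces only up to equivalence and may increase their cardinality, as explained in Remark~\ref{rem:size}.

The first obstacle is removed by strictifying an entire diagram $(\C_j)_{j\in J}$. An object of $\C_j$ is replaced by a presheaf that records its images under all the arrows out of $j$, so that the transition functors become restriction functors (Theorem~\ref{thm:strict}). This adapts the right adjoint splitting of fibrations of Giraud and B\'enabou~\cite{Giraud,Streicher}. A related device is used by Shulman for diagrams of categories in~\cite{Shulman2}. The second obstacle is removed by a cobar construction, which gives a fibrant replacement that preserves limits and commutes with the transition functors. The use of the cobar construction to produce injective fibrations is due to Shulman~\cite[Section~8]{Shulman1}; we need a variant for the Joyal model structure.

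\smallskip

\noindent{\bf Outline of the paper.}
Section~\ref{sec:prelim} recalls complete $(\infty,2)$-categories and $\infty$-cosmoi. Section~\ref{sec:cobar} constructs the fibrant replacement. In Section~\ref{sec:strict} we strictify diagrams, and in Section~\ref{sec:main} we prove the main theorem. Section~\ref{sec:cc} treats the cartesian closed case.

\section{Complete $(\infty,2)$-categories and $\infty$-cosmoi}\label{sec:prelim}

We begin by fixing terminology. Throughout, $\kappa$ is an uncountable regular cardinal, and $\kappa$-small means of cardinality less than $\kappa$. The category $\sSet$ carries the Joyal model structure. This is cartesian, its cofibrations are the monomorphisms, its fibrant objects are the quasi-categories, and the fibrations between these are the isofibrations. We write $E^n$ for the nerve of the groupoid with objects $0,\dots,n$ and exactly one arrow between any two. Two vertices of a quasi-category are \emph{isomorphic} if they are the endpoints of a map from $E^1$.

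By a \emph{qe-category} we mean a small simplicially enriched category whose hom-objects are quasi-categories. A simplicial functor between qe-categories is a \emph{biequivalence} if it is a weak equivalence on hom-objects and is surjective on objects up to equivalence. There is a combinatorial model structure on small simplicial categories whose fibrant objects are the qe-categories, and whose weak equivalences between fibrant objects are the biequivalences~\cite[Section~A.3.2]{HTT}. Its localisation is the $\infty$-category $\Cat$ of small $(\infty,2)$-categories~\cite{Lurie2}.

A \emph{basic diagram} $D$ is a $\kappa$-small family $(X_i)$, a cospan $X\to Z\leftarrow Y$, or a single object $X$. Its \emph{basic limit} $\lim D$ is, respectively,
\[
\prod_i X_i\,, \qquad X\times^h_Z Y = X\times_Z Z^{E^1}\times_Z Y\,, \qquad X^{\Delta^1}.
\]

\begin{remark}\label{rem:standard}
We use the following standard facts about homotopy limits in $\sSet$. Basic limits of quasi-categories are quasi-categories, and are invariant under weak equivalences of diagrams of quasi-categories. If $X\to Z\leftarrow Y$ is a cospan of quasi-categories with one leg an isofibration, then $X\times_ZY\to X\times^h_ZY$ is a weak equivalence. If $(X_n)$ is a tower of isofibrations between quasi-categories, $P=\prod_nX_n$, and $p\co P\to P$ is induced by the transition maps, then the natural map from $\lim_nX_n$ to the basic limit of
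\[
P\xrightarrow{(1,1)}P\times P\xleftarrow{(1,p)}P
\]
is a weak equivalence.
\end{remark}

\begin{definition}
Let $D$ be a basic diagram in a qe-category $\C$. A \emph{homotopy limit} of $D$ is an object $P$ with a vertex of $\lim\C(P,D)$ such that the induced map
\[
\C(X,P)\to\lim\C(X,D)
\]
is a weak equivalence for every $X$. We say that $\C$ is \emph{$\kappa$-complete} if every basic diagram has a homotopy limit, and that a simplicial functor is \emph{$\kappa$-continuous} if it preserves these homotopy limits. We write $\Comp$ for the category of $\kappa$-complete qe-categories and $\kappa$-continuous functors.
\end{definition}

These homotopy limits are the $\kappa$-small products, the pullbacks and the cotensors with the walking arrow in the $(\infty,2)$-category presented by $\C$. In particular, $\kappa$-completeness and $\kappa$-continuity depend only on the image in $\Cat$, and biequivalences are $\kappa$-continuous. We write $\Catk\subseteq\Cat$ for the subcategory of $\kappa$-complete objects and $\kappa$-continuous functors.

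The next definition is that of~\cite[Definitions~1.2.1 and~1.3.1]{RV}, with the size of the limits made explicit.

\begin{definition}\label{def:cosmos}
A \emph{$\kappa$-cosmos} is a qe-category $\K$ with a class of arrows, called \emph{isofibrations}, satisfying the following conditions.
\begin{enumerate}
\item $\K$ has a terminal object, $\kappa$-small products, pullbacks of isofibrations, limits of countable towers of isofibrations, and cotensors with $\kappa$-small simplicial sets, all in the simplicially enriched sense.
\item The isofibrations include the isomorphisms and the maps to the terminal object. They are closed under composition, $\kappa$-small products, pullback, limits of countable towers, and Leibniz cotensors with monomorphisms of $\kappa$-small simplicial sets. Each functor $\K(X,-)$ sends them to isofibrations of quasi-categories.
\end{enumerate}
A \emph{cosmological functor} is a simplicial functor preserving the isofibrations and the limits in~(1). We write $\Cos$ for the resulting category.
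\end{definition}

\begin{lemma}
Forgetting the isofibrations defines a functor $U\co\Cos\to\Comp$.
\end{lemma}

\begin{proof}
A $\kappa$-cosmos has all basic limits, since $X\times^h_ZY$ is a pullback of the isofibration $Z^{E^1}\to Z\times Z$. These are homotopy limits and are preserved by cosmological functors. Any other homotopy limit of the same diagram is obtained, up to an isomorphism of vertices, by precomposing with an equivalence, and so it is preserved too.
\end{proof}

\section{A fibrant replacement that preserves limits}\label{sec:cobar}

Let $\Site$ be a small simplicial category. We write $\Psh(\Site)$ for the simplicial category of simplicial functors $\Site^{\mathrm{op}}\to\sSet$, and $\Hom$ for its hom-objects. It has a projective and an injective model structure, both enriched over the Joyal model structure and both with the pointwise weak equivalences~\cite[Section~A.3.3]{HTT}. The projective fibrations are the pointwise fibrations and the injective cofibrations are the monomorphisms. Representables are projectively cofibrant and injective fibrations are pointwise fibrations.

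Since every object is injectively cofibrant, $\Hom(-,Y)$ sends weak equivalences to weak equivalences of quasi-categories whenever $Y$ is injectively fibrant. In particular, a weak equivalence between injectively fibrant objects is an equivalence in the simplicial category that they span. Moreover, the injectively fibrant objects, with the injective fibrations, satisfy conditions (1) and (2) of Definition~\ref{def:cosmos}, with limits computed in $\Psh(\Site)$ \cite[Proposition~E.1.1]{RV}.

For $X\in\Psh(\Site)$, consider the bar resolution
\[
(B_nX)(t)=\coprod_{s_0,\dots,s_n}X(s_0)\times\Site(s_1,s_0)\times\dots\times\Site(s_n,s_{n-1})\times\Site(t,s_n).
\]
Its $i$-th face map removes $s_i$, by composing or by acting on $X$, and its $i$-th degeneracy repeats $s_i$, by inserting an identity. The action gives an augmentation $B_0X\to X$. We define
\[
QX=\int^{[n]\in\Delta}B_nX\times E^n
\]
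and write $\varepsilon\co QX\to X$ for the map induced by the augmentation. The simplicial functor $Q$ preserves colimits and tensors.

\begin{lemma}\label{lem:bar}
The map $\varepsilon\co QX\to X$ is a weak equivalence for every $X$, and $Q$ sends monomorphisms to projective cofibrations.
\end{lemma}

\begin{proof}
Let $t_!$ be the cocontinuous functor from bisimplicial sets to simplicial sets that sends the representable at $([m],[n])$ to $\Delta^m\times E^n$. By~\cite[Theorem~4.12]{JT}, it is left Quillen from the model structure for complete Segal spaces to the Joyal model structure. It therefore preserves monomorphisms, and it sends $Z\to Z'$ to a weak equivalence whenever each $Z_{m,\bullet}\to Z'_{m,\bullet}$ is a weak homotopy equivalence.

Fix $s\in\Site$ and put $Z_{m,n}=(B_nX)(s)_m$ and $Z'_{m,n}=X(s)_m$. The component of $\varepsilon$ at $s$ is the image under $t_!$ of the augmentation $Z\to Z'$. For each $m$, this augmentation has an extra degeneracy, given by putting $s_{n+1}=s$ and inserting the identity of $s$. It is thus a homotopy equivalence, which proves the first claim.

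For the second claim, let $L$ be the left adjoint of the forgetful functor $\Psh(\Site)\to\sSet^{\mathrm{ob}\,\Site}$. Then $B_nX=L(G_nX)$, where $(G_nX)(s)$ consists of the strings $(x,f_1,\dots,f_n)$ with $s_n=s$. Let $X\subseteq Y$. By the Eilenberg--Zilber lemma, applied pointwise, the $n$-th relative latching map of $B_\bullet X\to B_\bullet Y$ is the inclusion into $B_nY$ of the union of $B_nX$ and the images of the degeneracies. This is the image under $L$ of the inclusion into $G_nY$ of the strings $(y,f_1,\dots,f_n)$ in which $y$ lies in $X$ or some $f_i$ is an identity. Hence it is a projective cofibration, and $B_\bullet X\to B_\bullet Y$ is a Reedy cofibration. The cosimplicial object $E^\bullet$ is Reedy cofibrant, because its latching maps are images of monomorphisms under $t_!$. The coend is a left Quillen bifunctor for the Reedy model structures~\cite[Proposition~A.2.9.26]{HTT}, so $QX\to QY$ is a projective cofibration.
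\end{proof}

The functor $Q$ has a simplicial right adjoint $T$, given by
\[
(TX)(s)=\Hom(Q\,\Site(-,s),X),
\]
and $\varepsilon$ induces a simplicial natural transformation $\theta\co1\to T$.

\begin{proposition}\label{prop:cobar}
The functor $T$ preserves limits and cotensors, and sends pointwise fibrations to injective fibrations. If $X$ is pointwise fibrant, then $TX$ is injectively fibrant and $\theta\co X\to TX$ is a weak equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bar}, $Q$ preserves weak equivalences and is left Quillen from the injective to the projective model structure. This gives all the claims except the one on $\theta$. The component of $\theta$ at $s$ is obtained by applying $\Hom(-,X)$ to $\varepsilon\co Q\,\Site(-,s)\to\Site(-,s)$. This is a weak equivalence between projectively cofibrant objects, and $X$ is projectively fibrant.
\end{proof}

\section{Strictification of diagrams}\label{sec:strict}

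In this section we fix a small category $J$ and a functor $\C\co J\to\Comp$, and replace it by a diagram of $\kappa$-cosmoi. For an arrow $u\co j\to k$ of $J$, we also write $u$ for the functor $\C_j\to\C_k$.

\begin{construction}\label{con:sites}
For $j\in J$, let $\Site_j$ be the simplicial category whose objects are the pairs $(u,c)$ with $u\co j\to k$ and $c\in\C_k$. For $u'\co j\to k'$ and $c'\in\C_{k'}$, we put
\[
\Site_j\big((u',c'),(u,c)\big)=\coprod_{v\co k\to k',\ vu=u'}\C_{k'}(c',vc),
\]
with composition $(v,f)\circ(v',f')=(v'v,\,v'(f)\circ f')$.

An arrow $w\co j\to j'$ induces a simplicial functor $w^\sharp\co\Site_{j'}\to\Site_j$, with $w^\sharp(u,c)=(uw,c)$, and hence a restriction functor
\[
w^*\co\Psh(\Site_j)\to\Psh(\Site_{j'}).
\]
This is strictly functorial in $w$. Finally, we define a simplicial functor $y_j\co\C_j\to\Psh(\Site_j)$ by
\[
(y_jA)(u,c)=\C_k(c,uA).
\]
Then $w^*y_j=y_{j'}w$. The presheaf $y_jA$ is pointwise fibrant and is isomorphic to the representable at $(1_j,A)$. Thus $\Hom(y_jA,X)\cong X(1_j,A)$, and $y_j$ is fully faithful.
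\end{construction}

\begin{lemma}\label{lem:restriction}
The functors $w^*$ preserve limits, cotensors, weak equivalences and injective fibrations. Moreover, the functors $T_j$ and transformations $\theta_j$ associated to the categories $\Site_j$ in Section~\ref{sec:cobar} can be chosen, within their isomorphism classes, so that
\[
w^*T_j=T_{j'}w^*\quad\text{and}\quad w^*\theta_j=\theta_{j'}w^*
\]
for every $w\co j\to j'$.
\end{lemma}

\begin{proof}
Limits, cotensors and weak equivalences are pointwise, so they are preserved. For $s\in\Site_{j'}$ and $t\in\Site_j$, the map
\begin{equation}\label{eq:lift}
\coprod_{w^\sharp s'=t}\Site_{j'}(s',s)\to\Site_j(t,w^\sharp s)
\end{equation}
is an isomorphism. Indeed, if $s=(u,c)$ and $t=(u'',c')$, both sides are the coproduct of the simplicial sets $\C_{k'}(c',vc)$ over the arrows $v$ with $vuw=u''$. It follows that the left adjoint of $w^*$ is given by
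\begin{equation}\label{eq:lan}
(w_!X)(t)=\coprod_{w^\sharp s=t}X(s).
\end{equation}
This preserves monomorphisms and weak equivalences, so $w^*$ preserves injective fibrations.

By~\eqref{eq:lift}, a string of arrows of $\Site_j$ ending at $w^\sharp s$ lifts uniquely to a string ending at $s$. This gives isomorphisms $w_!B_nX\cong B_nw_!X$, which respect faces, degeneracies, augmentations and composition in $J$. Hence $w_!Q\cong Qw_!$. Let $(T'_j,\theta'_j)$ be any choice of the right adjoints and their transformations. Passing to right adjoints, we obtain simplicial natural isomorphisms $\beta_w\co w^*T'_j\to T'_{j'}w^*$ which are compatible with the $\theta'_j$ and satisfy
\begin{equation}\label{eq:cocycle}
\beta_{uw}=(\beta_uw^*)\circ(u^*\beta_w).
\end{equation}

For $u\co j\to k$ and $c\in\C_k$, we now define
\[
(T_jX)(u,c)=(T'_ku^*X)(1_k,c).
\]
Since $(T'_jX)(u,c)=(u^*T'_jX)(1_k,c)$, the $\beta_u$ provide a family $\iota_j$ of isomorphisms of simplicial sets $(T'_jX)(u,c)\to(T_jX)(u,c)$. Transporting along $\iota_j$ makes $T_jX$ a presheaf and $T_j$ a simplicial functor, and defines $\theta_j$. The presheaves $w^*T_jX$ and $T_{j'}w^*X$ have the same value at $(u,c)$, namely $(T'_k(uw)^*X)(1_k,c)$. By~\eqref{eq:cocycle}, all the components of the simplicial natural isomorphism
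\[
(\iota_{j'}w^*)\circ\beta_w\circ(w^*\iota_j)^{-1}\co w^*T_j\to T_{j'}w^*
\]
are identities. Since this isomorphism is compatible with $\theta_j$ and $\theta_{j'}$, both equations follow.
\end{proof}

From now on we use this choice. We single out the presheaves that stand for objects of $\C_j$, and show that they are closed under the limits required of a $\kappa$-cosmos.

\begin{definition}
A presheaf $X\in\Psh(\Site_j)$ is \emph{represented} if it is pointwise fibrant and there is a weak equivalence $y_jA\to X$ for some $A\in\C_j$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $j\in J$.
\begin{enumerate}
\item If $e\co X\to X'$ is a weak equivalence between pointwise fibrant presheaves on $\Site_j$, then $X$ is represented if and only if $X'$ is.
\item Represented presheaves are closed under basic limits.
\item Represented presheaves are closed under pullbacks of pointwise fibrations, limits of countable towers of pointwise fibrations, and cotensors with $\kappa$-small simplicial sets.
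\end{enumerate}
\end{lemma}

\begin{proof}
We write $y$ for $y_j$. In~(1), one implication is clear. For the other, let $a'\co yA\to X'$ be a weak equivalence. Since $X(1_j,A)\to X'(1_j,A)$ is an equivalence of quasi-categories, there are $a\co yA\to X$ and a map $yA\times E^1\to X'$ that restricts to $ea$ and $a'$ at the endpoints. The endpoint inclusions are weak equivalences, so $ea$, and hence $a$, is a weak equivalence.

For~(2), let $D$ be a basic diagram in $\C_j$ with homotopy limit $P$. The component at $(u,c)$ of the induced map $yP\to\lim yD$ is
\[
\C_k(c,uP)\to\lim\C_k(c,uD),
\]
which is a weak equivalence because $u$ is $\kappa$-continuous. So $\lim yD$ is represented. By~(1) and Remark~\ref{rem:standard}, it now suffices to connect any basic diagram of represented presheaves to one of the form $yD$, by weak equivalences between diagrams of pointwise fibrant presheaves.

This is immediate except for a cospan $X\xrightarrow{p}Z\xleftarrow{q}Y$. Choose weak equivalences $a\co yA\to X$, $b\co yB\to Y$ and $d\co yC\to Z$. The map $\C_j(A,C)\to\Hom(yA,Z)$ is the component of $d$ at $(1_j,A)$, and so is an equivalence. Hence there are $f\co A\to C$ and a map $yA\times E^1\to Z$ with endpoints $d\circ yf$ and $pa$. Similarly, there are $g\co B\to C$ and a map $yB\times E^1\to Z$ with endpoints $d\circ yg$ and $qb$. We obtain weak equivalences of cospans
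\begin{align*}
(yA\to yC\leftarrow yB)&\longrightarrow(yA\times E^1\to Z\leftarrow yB\times E^1)\\
&\longleftarrow(yA\to Z\leftarrow yB)\longrightarrow(X\to Z\leftarrow Y),
\end{align*}
as required.

In~(3), the claims on pullbacks and towers follow from (1), (2) and Remark~\ref{rem:standard}. For cotensors, fix a represented $X$ and let $\mathcal U$ be the class of simplicial sets $N$ such that $X^N$ is represented. The functor $X^{(-)}$ preserves weak equivalences, and sends colimits to limits and monomorphisms to pointwise fibrations. Hence $\mathcal U$ is invariant under weak equivalence and closed under $\kappa$-small coproducts, pushouts along monomorphisms and unions of countable chains. It contains $\Delta^0$, and it contains $\Delta^1$ by~(2). It therefore contains the spine of $\Delta^n$, and so $\Delta^n$ itself. By induction on $n$, it contains every $\kappa$-small simplicial set of dimension at most $n$. Taking unions of skeleta, it contains every $\kappa$-small simplicial set.
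\end{proof}

\begin{construction}\label{con:R}
Choose a regular cardinal $\lambda>\kappa$ such that the diagram $\C$ has set-theoretic rank less than $\lambda$. Presheaves of rank less than $\lambda$ are closed under $\kappa$-small limits, cotensors with $\kappa$-small simplicial sets, exponentials, and the functors $T_j$ and $w^*$, when these are given by their usual formulas. We let
\[
(R\C)_j\subseteq\Psh(\Site_j)
\]
be the full simplicial subcategory of represented, injectively fibrant presheaves of rank less than $\lambda$. Its isofibrations are the injective fibrations. The bound $\lambda$ serves only to make $(R\C)_j$ small. When two diagrams are compared, we use one bound for both.
\end{construction}

\begin{proposition}\label{prop:R}
Each $(R\C)_j$ is a $\kappa$-cosmos, and the functors $w^*$ make $R\C$ a functor $J\to\Cos$.
\end{proposition}

\begin{proof}
The injectively fibrant presheaves satisfy the conditions of Definition~\ref{def:cosmos}, and $(R\C)_j$ is closed under the relevant limits by Lemma~\ref{lem:closure}. Since $w^*y_j=y_{j'}w$, the functor $w^*$ preserves represented presheaves. By Lemma~\ref{lem:restriction}, it restricts to a cosmological functor.
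\end{proof}

\begin{proposition}\label{prop:eta}
The functors $\eta_j=T_jy_j\co\C_j\to(R\C)_j$ are biequivalences, and are strictly natural in $j$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cobar}, $T_jy_jA$ is injectively fibrant and $\theta_j\co y_jA\to T_jy_jA$ is a weak equivalence, so $\eta_j$ is well defined. Naturality follows from $w^*T_jy_j=T_{j'}w^*y_j=T_{j'}y_{j'}w$.

Omitting the index $j$, consider the maps
\[
\C(A,B)\xrightarrow{\ \eta\ }\Hom(TyA,TyB)\xrightarrow{\ \theta^*\ }\Hom(yA,TyB).
\]
By naturality of $\theta$, the composite is the component at $(1,A)$ of $\theta\co yB\to TyB$, and so is a weak equivalence. The second map is a weak equivalence because $TyB$ is injectively fibrant. Hence so is the first.

Finally, let $X\in(R\C)_j$ and let $a\co yA\to X$ be a weak equivalence. Since $\theta^*\co\Hom(TyA,X)\to\Hom(yA,X)$ is an equivalence, there is $b\co TyA\to X$ with $b\theta$ isomorphic to $a$. Then $b$ is a weak equivalence between injectively fibrant objects, and hence an equivalence in $(R\C)_j$.
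\end{proof}

\begin{theorem}\label{thm:strict}
For every small category $J$ and every $\C\co J\to\Comp$, there are a diagram $R\C\co J\to\Cos$ and a natural biequivalence $\C\to UR\C$. In particular, every $\kappa$-complete $(\infty,2)$-category is presented by a $\kappa$-cosmos.
\end{theorem}

\begin{proof}
This follows from Propositions~\ref{prop:R} and~\ref{prop:eta}. For the last claim, take $J$ to be the terminal category.
\end{proof}

\begin{example}
Let $\kappa$ be inaccessible, and interpret the following notions in the universe determined by $\kappa$. The $(\infty,2)$-category of presentable $\infty$-categories and left adjoints is $\kappa$-complete, and so it is presented by a $\kappa$-cosmos. The same holds for the dual, obtained by reversing $1$-cells, of any cocomplete $(\infty,2)$-category, such as that of small $\infty$-categories.
\end{example}

\begin{remark}\label{rem:size}
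The functor spaces of $(R\C)_j$ are equivalent to those of $\C_j$, but may have larger cardinality. If $\kappa$ is inaccessible and the functor spaces of $\C_j$ are $\kappa$-small, then those of $(R\C)_j$ are therefore $\kappa$-small up to equivalence. We do not prove that they can be made $\kappa$-small on the nose.
\end{remark}

\section{The homotopy theory of $\infty$-cosmoi}\label{sec:main}

We now show that the construction of Section~\ref{sec:strict} is inverse to $U$ up to homotopy. A $\kappa$-cosmos may occur in a diagram together with functors that preserve its limits only up to equivalence, and then $\eta$ need not be cosmological. We therefore compare a $\kappa$-cosmos with its strictification in two steps.

\begin{proposition}\label{prop:cosmological}
Let $\C\co J\to\Comp$ and $j\in J$. Suppose that $\C_j$ is a $\kappa$-cosmos and that every arrow $u\co j\to k$ is sent to a cosmological functor from $\C_j$ to a $\kappa$-cosmos $\C_k$. Then $\eta_j\co\C_j\to(R\C)_j$ is cosmological.
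\end{proposition}

\begin{proof}
For each $(u,c)\in\Site_j$, the functor $A\mapsto\C_k(c,uA)$ preserves the limits of Definition~\ref{def:cosmos} and sends isofibrations to isofibrations. Thus $y_j$ preserves these limits and sends isofibrations to pointwise fibrations. The claim now follows from Proposition~\ref{prop:cobar}.
\end{proof}

\begin{proposition}\label{prop:gamma}
Let $F\co I\to J$ be a functor between small categories and let $\C\co J\to\Comp$. There is a natural transformation $\gamma\co(R\C)F\to R(\C F)$ of functors $I\to\Cos$ whose components are biequivalences.
\end{proposition}

\begin{proof}
We use bars for the data associated to the diagram $\C F$. For $i\in I$, define a simplicial functor $\bar\Site_i\to\Site_{Fi}$ by $(u,c)\mapsto(Fu,c)$ and $(v,f)\mapsto(Fv,f)$. Let $\rho_i\co\Psh(\Site_{Fi})\to\Psh(\bar\Site_i)$ be restriction along it. Then $\rho_i$ preserves limits, cotensors, weak equivalences and pointwise fibrations, and for $w\co i\to i'$ we have
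\[
\rho_iy_{Fi}=\bar y_i,\qquad w^*\rho_i=\rho_{i'}(Fw)^*.
\]
Put $\gamma_i=\bar T_i\rho_i$. By Proposition~\ref{prop:cobar}, this defines a cosmological functor $(R\C)_{Fi}\to R(\C F)_i$. It is natural in $i$ by Lemma~\ref{lem:restriction}.

The transformation $\theta_{Fi}$ induces a simplicial natural transformation
\[
\bar\eta_i=\bar T_i\rho_iy_{Fi}\longrightarrow\bar T_i\rho_iT_{Fi}y_{Fi}=\gamma_i\eta_{Fi}.
\]
By Proposition~\ref{prop:cobar}, $\bar T_i$ preserves weak equivalences between pointwise fibrant presheaves, so the components of this transformation are equivalences in $R(\C F)_i$. Since $\bar\eta_i$ is a biequivalence, so is $\gamma_i\eta_{Fi}$. Since $\eta_{Fi}$ is a biequivalence, so is $\gamma_i$.
\end{proof}

For a small category $D$, let $w\Cos^D$ be the category of functors $D\to\Cos$ and natural transformations whose components are biequivalences, and define $w\Comp^D$ in the same way. We regard their nerves as homotopy types in a larger universe. We write $(-)^\simeq$ for the maximal $\infty$-groupoid of an $\infty$-category.

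\begin{lemma}\label{lem:moduli}
The canonical map $N(w\Comp^D)\to\Fun(D,\Catk)^\simeq$ is a weak homotopy equivalence. In particular, the groups $\pi_n$ of $N(w\Comp^D)$ are small for $n\geq1$, at every base point.
\end{lemma}

\begin{proof}
Let $M$ be a combinatorial model category with localisation $LM$. The localisation of $M^D$ at the pointwise weak equivalences is $\Fun(D,LM)$ \cite[Theorem~7.9.8]{Cisinski}. The nerve of the category of weak equivalences of a model category is weakly equivalent to the maximal $\infty$-groupoid of its localisation, see~\cite{DK} and~\cite[Section~7.6]{Cisinski}. Hence $N(wM^D)\to\Fun(D,LM)^\simeq$ is a weak homotopy equivalence. By functorial fibrant replacement, the same holds for diagrams of fibrant objects.

We apply this to the model category of simplicial categories of Section~\ref{sec:prelim}. A diagram of qe-categories lies in $\Comp$ if and only if its image lies in $\Catk$, and biequivalences are $\kappa$-continuous. So the map in the statement is the restriction of a weak homotopy equivalence to corresponding unions of components. The last claim holds because $\Fun(D,\Cat)$ is locally small.
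\end{proof}

\begin{proposition}\label{prop:moduli}
For every small category $D$, the map $f\co N(w\Cos^D)\to N(w\Comp^D)$ induced by $U$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Write $f\co X\to Y$. For a small subcategory $I\subseteq\Cos$, let $X_I\subseteq X$ be the nerve of the subcategory of diagrams and transformations with values in $I$. Define $Y_J\subseteq Y$ similarly for a small subcategory $J\subseteq\Comp$. Every small set of simplices of $X$ lies in some $X_I$, and likewise for $Y$.

Suppose that $U(I)\subseteq J$. Let $\K\co I\to\Cos$ and $\C\co J\to\Comp$ be the inclusions, and let $F\co I\to J$ be the restriction of $U$, so that $\C F=U\K$. By Proposition~\ref{prop:eta} and the two-out-of-three property, $R\C$ preserves biequivalences. Composition with $R\C$ thus defines a map
\[
r\co Y_J\to X.
\]
It has the following two properties.
\begin{enumerate}
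\item[(a)] The map $fr$ is homotopic to the inclusion $Y_J\to Y$. The homotopy is given by $\eta\co\C\to UR\C$.
\item[(b)] The restriction of $rf$ to $X_I$ is homotopic to the inclusion $X_I\to X$. Indeed, Propositions~\ref{prop:eta}, \ref{prop:cosmological} and~\ref{prop:gamma} give natural cosmological biequivalences
\[
\K\xrightarrow{\ \eta\ }R(\C F)\xleftarrow{\ \gamma\ }(R\C)F.
\]
\end{enumerate}

By~(a), $f$ is surjective on components. Let $n\geq0$, and let $\alpha$ be a map from the $n$-sphere to the realisation of $X$ such that $f\alpha$ extends over the disc. By compactness, we can choose $I$ and $J$ as above so that $\alpha$ lands in $X_I$ and the extension lands in $Y_J$. Then $rf\alpha$ extends over the disc, and by~(b) so does $\alpha$. Thus $f$ is bijective on components and injective on all homotopy groups.

Finally, let $z$ be a vertex of $Y$ and let $n\geq1$. The group $\pi_n(Y,z)$ is small by Lemma~\ref{lem:moduli}, so we can choose $J$ with $z\in Y_J$ and $\pi_n(Y_J,z)\to\pi_n(Y,z)$ surjective. By~(a), the composite
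\[
\pi_n(Y_J,z)\xrightarrow{\ r_*\ }\pi_n(X,rz)\xrightarrow{\ f_*\ }\pi_n(Y,frz)
\]
is surjective, and hence so is $f_*$ at the base point $rz$. Since $f$ is bijective on components and $frz$ lies in the component of $z$, every component of $X$ contains such a base point.
\end{proof}

\begin{theorem}\label{thm:main}
The functor sending a $\kappa$-cosmos to its underlying $(\infty,2)$-category induces an equivalence of $\infty$-categories
\[
\Cos[\mathrm{biequivalences}^{-1}]\simeq\Catk.
\]
Moreover, for every small category $D$, the map $N(w\Cos^D)\to\Fun(D,\Catk)^\simeq$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
The second claim follows from Lemma~\ref{lem:moduli} and Proposition~\ref{prop:moduli}. Taking $D=[n]$ for all $n$, it says that the canonical map from the classification diagram of $\Cos$, in the sense of Rezk~\cite{Rezk}, to the complete Segal space of $\Catk$ is a levelwise weak equivalence. The localisation of a category at a class of weak equivalences is the $\infty$-category presented by its classification diagram~\cite{BK,MG}, and the first claim follows.
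\end{proof}

For a single functor, the construction gives a short explicit zigzag.

\begin{corollary}\label{cor:zigzag}
Let $\K$ and $\LL$ be $\kappa$-cosmoi. Every $\kappa$-continuous functor $G$ between their underlying $(\infty,2)$-categories is presented by a zigzag of cosmological functors
\[
\K\xrightarrow{\ \sim\ }\K'\xleftarrow{\ \sim\ }\mathcal M\longrightarrow\LL'\xleftarrow{\ \sim\ }\LL
\]
in which the marked arrows are biequivalences. If $G$ is an equivalence, then all four arrows are biequivalences.
\end{corollary}

\begin{proof}
Taking a cofibrant replacement of $U\K$, we can present $G$ by a span $U\K\leftarrow\mathcal Z\to U\LL$ in $\Comp$ whose left leg is a biequivalence. Theorem~\ref{thm:strict} gives a natural biequivalence $\eta$ from this span to a span $\K'\leftarrow\mathcal M\to\LL'$ of $\kappa$-cosmoi. The only arrows out of the two ends of a span are identities, so the components $\K\to\K'$ and $\LL\to\LL'$ of $\eta$ are cosmological by Proposition~\ref{prop:cosmological}.
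\end{proof}

\section{Cartesian closed $\infty$-cosmoi}\label{sec:cc}

We conclude by showing that the same construction strictifies exponentials. An $(\infty,2)$-category with finite products is \emph{cartesian closed} if each functor $-\times X$ has a right adjoint in the $(\infty,2)$-categorical sense. For the $(\infty,2)$-category underlying a $\kappa$-cosmos $\K$, this means that any two objects $X$ and $Y$ have a \emph{homotopy exponential}: a map $e\co Z\times X\to Y$ such that the induced map
\begin{equation}\label{eq:exp}
\K(W,Z)\to\K(W\times X,Y)
\end{equation}
is a weak equivalence for all $W$. We say that a $\kappa$-continuous functor between cartesian closed $(\infty,2)$-categories is \emph{closed} if it preserves exponentials up to equivalence.

Following~\cite{RV}, the $\kappa$-cosmos $\K$ is called \emph{cartesian closed} if $Z=Y^X$ can be chosen so that~\eqref{eq:exp} is an isomorphism, and each functor $(-)^X$ preserves isofibrations.

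\begin{proposition}\label{prop:cc}
Let $\C\co J\to\Comp$ present a diagram of cartesian closed $(\infty,2)$-categories and closed functors. Then each $(R\C)_j$ is a cartesian closed $\kappa$-cosmos, and the functors $w^*$ preserve exponentials up to isomorphism.
\end{proposition}

\begin{proof}
For $X\in\Psh(\Site_j)$, the functor $-\times X$ preserves monomorphisms and weak equivalences, so its right adjoint $(-)^X$ preserves injective fibrations. By~\eqref{eq:lan}, the canonical map $w_!(W\times w^*X)\to w_!W\times X$ is invertible, and hence $w^*$ preserves exponentials of presheaves. It remains to show that $Y^X$ is represented when $X,Y\in(R\C)_j$.

By Proposition~\ref{prop:eta}, $UR\C$ also presents a diagram of cartesian closed $(\infty,2)$-categories and closed functors. Choose a homotopy exponential $e\co Z\times X\to Y$ in $(R\C)_j$, and let $\tilde e\co Z\to Y^X$ be its transpose. Let $u\co j\to k$ and $c\in\C_k$. Since $u^*e$ is a homotopy exponential in $(R\C)_k$, the map
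\[
\Hom(W,u^*Z)\to\Hom(W,u^*(Y^X))
\]
induced by $\tilde e$ is a weak equivalence for $W=T_ky_kc$. Both $u^*Z$ and $u^*(Y^X)$ are injectively fibrant and $\theta_k\co y_kc\to T_ky_kc$ is a weak equivalence, so the same holds for $W=y_kc$. In that case the map is the component of $\tilde e$ at $(u,c)$. Thus $\tilde e$ is a weak equivalence, and $Y^X$ is represented.
\end{proof}

\begin{theorem}\label{thm:cc}
The localisation at the biequivalences of the category of cartesian closed $\kappa$-cosmoi and closed cosmological functors is the $\infty$-category of cartesian closed $\kappa$-complete $(\infty,2)$-categories and closed $\kappa$-continuous functors.
\end{theorem}

\begin{proof}
Being cartesian closed, for an $(\infty,2)$-category, and being closed, for a functor, are invariant under equivalence, and biequivalences are closed. So the proof of Lemma~\ref{lem:moduli} applies to the corresponding subcategories of $\Comp$ and $\Catk$. By Proposition~\ref{prop:cc}, $R$ takes diagrams in this subcategory of $\Comp$ to diagrams of cartesian closed $\kappa$-cosmoi and closed cosmological functors. The components of $\eta$ and $\gamma$ are biequivalences, and hence closed. The proofs of Proposition~\ref{prop:moduli} and Theorem~\ref{thm:main} therefore apply without change.
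\end{proof}

\end{document}
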